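\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{condition}[thm]{Condition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}

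\begin{document}

\title[Burgess bounds for forms]{Burgess bounds for character sums at forms:\\ unbalanced boxes and arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the sum of a Dirichlet character modulo $q$, evaluated at a form in $n\ge2$ variables, over a box in any position with sides $H_i\le q^{1/2}$. For prime $q$ we save a power of $q$ when $H_1\cdots H_n\max_iH_i\ge q^{n/2+\kappa}$. The theorem of Pierce and Xu has $\min_i H_i$ in this condition, and its constant depends on the order of the character; ours does not. For a fixed square-free form, we obtain a power saving in the same range for primitive characters to every modulus. The main input is a stratification of complete character sums over an arbitrary variety of polynomials in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a non-principal character modulo a prime $q$. For each integer $r\ge1$, the theorem of Burgess \cite{Bur57} gives
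\[ \sum_{N<x\le N+H}\chi(x)\ll_r H^{1-1/r}q^{\frac{r+1}{4r^2}}\log q, \]
which saves a power of $q$ once $H\ge q^{1/4+\kappa}$. Its analogue in $n\ge 2$ variables concerns the sums
\[ S(F;\Nbf,\Hbf)=\sum_{\substack{\xbf\in\Z^n\\ N_i<x_i\le N_i+H_i}}\chi(F(\xbf)), \]
where $F\in\Z[x_1,\dots,x_n]$ is a form of degree $D$, the $N_i$ are integers and the $H_i$ are positive integers. The trivial bound is $\|\Hbf\|=H_1\cdots H_n$. For a very general class of forms, Pierce and Xu \cite[Theorem 1.1]{PX20} proved
\begin{equation}\label{PX}
 S(F;\Nbf,\Hbf)\ll \|\Hbf\|^{1-\frac1{2r}}H_{\min}^{-\frac1{2r}}q^{\frac{n\Theta'+1}{4r\Theta'}}(\log q)^{n+1},\qquad \Theta'=\Big\lfloor\frac{r-1}{n-1}\Big\rfloor,
\end{equation}
under the restriction $H_{\max}H_{\min}<q^{1+1/(2\Theta')}$, with a constant depending on $n,D,r$ and the order of $\chi$. This is nontrivial when $\|\Hbf\|H_{\min}\ge q^{n/2+\kappa}$. For a cube of side $H$ the condition takes the form $H\ge q^{\beta_n+\kappa}$, where
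\[ \beta_n=\frac12-\frac1{2(n+1)}. \]
In this paper we replace the shortest side by the longest, so that the range becomes
\begin{equation}\label{range}
 \|\Hbf\|H_{\max}\ge q^{n/2+\kappa}.
\end{equation}
We also remove the dependence on the order of $\chi$, and we extend the range \eqref{range} from primes to all moduli.

\subsection{Statement of the main theorems}
Label the variables so that $H_n=H_{\max}$, and write $\xbf=(\ybf,x)$ with $x=x_n$. Our estimates hold for the larger quantity
\[ S^*(F;\Nbf,\Hbf)=\sum_{\substack{\ybf\in\Z^{n-1}\\ N_i<y_i\le N_i+H_i}}\Big|\sum_{N_n<x\le N_n+H_n}\chi(F(\ybf,x))\Big|, \]
so the first $n-1$ variables may carry arbitrary bounded weights.

\begin{condition}\label{cond}
The reduction of $F$ modulo the prime $q$ is nonzero, and it has an irreducible factor that involves $x_n$ and whose multiplicity is not divisible by $\Delta$.
\end{condition}

A form that is $(\Delta,q)$-admissible in the sense of \cite{PX20} satisfies this for every labelling of the variables. For a cube we may choose the labelling, and the condition then excludes only constant multiples of $\Delta$-th powers.

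\begin{thm}\label{thm_prime}
Let $n\ge2$, $D\ge1$ and $r\ge n$ be integers, and put $\Theta=\lfloor r/n\rfloor$. Let $\chi$ be a character of order $\Delta\ge2$ modulo a prime $q$, and let $F$ be a form of degree $D$ satisfying Condition \ref{cond}. If $H_{\max}\le q^{1/2}$, then for every $\Nbf$,
\[ |S(F;\Nbf,\Hbf)|\le S^*(F;\Nbf,\Hbf)\ll \|\Hbf\|^{1-\frac1{2r}}H_{\max}^{-\frac1{2r}}\,q^{\frac{n\Theta+1}{4r\Theta}}(\log q)^2 . \]
The implied constant depends only on $n,D,r$.
\end{thm}

For a general modulus $q$, let $q_2$ be the product of the prime powers $p^a\,\|\,q$ with $a\ge3$. Let $q_1=q/q_2$, and let $q_*$ be the product of the primes dividing $q_2$.

\begin{thm}\label{thm_all}
Let $n\ge2$, let $F\in\Z[x_1,\dots,x_n]$ be a form that is square-free over $\Q$ and involves $x_n$, and let $0<\kappa\le 1/2$. There is $\delta=\delta(F,\kappa)>0$ such that
\[ |S(F;\Nbf,\Hbf)|\le S^*(F;\Nbf,\Hbf)\ll_{F,\kappa}\|\Hbf\|q^{-\delta} \]
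for every modulus $q$, every primitive character $\chi$ modulo $q$ and every $\Nbf$, in each of the following cases:
\begin{enumerate}
\item[(a)] $H_{\max}\le q^{1/2}$ and $\|\Hbf\|H_{\max}\ge q^{n/2+\kappa}$;
\item[(b)] $H_{\min}\ge q_1^{\beta_n}q_*\,q^{\kappa}$.
\end{enumerate}
\end{thm}

\subsection{The strength of the theorems: quantifications}
Optimizing $r$ in Theorem \ref{thm_prime} gives the following.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{thm_prime}, if \eqref{range} holds with $0<\kappa\le1/2$, then
\[ S^*(F;\Nbf,\Hbf)\ll_{n,D,\kappa}\|\Hbf\|\,q^{-\frac{\kappa^2}{4n(1+\kappa)}}(\log q)^2 . \]
\end{cor}

For boxes with sides at most $q^{1/2}$, the bound \eqref{PX} is trivial unless every side exceeds $q^{1/4}$. In \eqref{range} the shortest side can be an arbitrarily small power of $q$. For $n=2$ and $H_1\le H_2$, the condition $H_1^2H_2>q$ becomes $H_1H_2^2>q$. In terms of the exponents of $(H_1,H_2)$, the new region is the triangle with vertices $(\frac13,\frac13)$, $(\frac14,\frac12)$ and $(0,\frac12)$. Its lower edge joins the threshold of Pierce and Xu to that of P\'olya and Vinogradov.

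Since $q_*\le q_2^{1/3}\le q_2^{\beta_n}$, Theorem \ref{thm_all}(b) covers cubes of side $q^{\beta_n+\kappa}$ for every modulus. For $n\ge3$ it goes below the exponent $\beta_n$ whenever $q_2$ is at least a fixed power of $q$.

We do not lower the exponent $\beta_n$ for cubes when $q$ is prime. In particular, we do not settle the question in \cite{PX20} of whether sides $q^{1/4+\kappa}$ suffice for all admissible forms. For cubes and characters of fixed order, \eqref{PX} also saves slightly more than Theorem \ref{thm_prime}, because $\Theta\le\Theta'$.

\subsection{Overview of previous literature}

\subsubsection{Sums at forms}
Beyond \cite{PX20} and its extension to mixed sums \cite{Pie20}, the known results concern special classes of polynomials. Sides $q^{1/4+\kappa}$ suffice for products of $n$ independent linear forms \cite{BC10}, for binary quadratic forms \cite{Cha09}, and for a class of forms that split over $\overline{\F}_q$ \cite{Chu25}. Chu \cite{Chu26} reaches sides $q^{1/(D-1)+\kappa}$ when $n$ is exponentially large in $D$ and the singular locus is small. Fouvry, Shparlinski and Xi \cite{FSX26} treat discriminants. Their bounds, like \eqref{PX}, depend on the order of $\chi$ through the stratification theorem of Xu \cite{Xu20}.

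\subsubsection{Composite moduli}
In one variable, Burgess treated cube-free moduli for all $r$, and arbitrary moduli for $r\le3$ \cite{Bur63,Bur86}. Heath-Brown \cite{HB16} treated binary quadratic forms to odd square-free moduli. We know of no earlier bound below $q^{1/2}$ for general forms and arbitrary moduli.

\subsubsection{Sources of the method}
Shifting by a product goes back to Vinogradov and Karatsuba; see \cite{FI93}. Conditions of the shape $H_1H_2^2>q$ are familiar from bilinear forms in Kloosterman sums and other trace functions \cite{BFKMM17,FKMS25}. Chu \cite{Chu26} also uses the restriction of $F$ to a line as a new variable of summation. The idea of deducing a stratification from an interchange of moments is Xu's \cite{Xu20}, and it is developed further in \cite{FKMS25}. Converting a character of powerful modulus into a polynomial phase is due to Postnikov; see \cite[Chapter 12]{IK04}. Chang \cite{Cha14} combined this with estimates for mixed sums.

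\subsection{Outline of the paper}
Section \ref{sec_over} describes the method and \S\ref{sec_prelim} collects elementary lemmas. We prove the stratifications in \S\ref{sec_strat} and carry out the Burgess amplification in \S\ref{sec_amp}. Theorem \ref{thm_prime} is proved in \S\ref{sec_prime} and Theorem \ref{thm_all} in \S\ref{sec_all}. The proofs of the lemmas of \S\ref{sec_prelim} are in \S\ref{sec_tech}.

\subsection{Notation}
We write $\ee(z)=\exp(2\pi iz)$, and $\|z\|$ for the distance from a real number $z$ to $\Z$. The letter $p$ denotes a prime, and $\omega(d)$ is the number of primes dividing $d$. Intervals are intervals of integers. We use the bounds $C^{\omega(q)}\ll q^\ep$ and $\sum_{d\mid q}1\ll q^\ep$ freely, and we always assume that $q$ is large in terms of the fixed parameters.

\section{Method of proof: an overview}\label{sec_over}

The argument of \cite{PX20} shifts every coordinate by a multiple of one integer $a$. This forces $a\le H_{\min}$. We shift only the longest coordinate, replacing $x$ by $x+at$ with $t\le T$ and $a\le H_{\max}/T$. We then have to bound the very short sums $\sum_{t\le T}\chi(f(t))$, where $f(t)$ is the monic polynomial proportional to $F(\ybf,x+at)$. There are about $\|\Hbf\|H_{\max}/T$ triples $(\ybf,x,a)$. By homogeneity, all the polynomials $f$ lie on a variety $V$ of dimension $m\le n$.

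Xu's theorem requires shifts in all $n$ directions, so it does not apply. Indeed, for $F=x_1x_2$ the resulting complete sums over $\F_q^2$ do not have square-root cancellation. We therefore sum over the polynomials $f\in V$ themselves. For any variety of polynomials, we show that the complete sums are $O(q^{m/2})$ outside a set of shifts of large codimension. If $m<n$, many triples give the same $f$. This costs at most $q^{(n-m)/2}$, which is exactly what the smaller dimension saves. Comparing the number of triples with $q^{n/2}$ leads to \eqref{range}.

For general $q$ we prove a second stratification, for squares of primes, by counting critical points. On progressions of common difference at most $q_2^{1/3}$, the component of $\chi$ modulo $q_2$ becomes a polynomial phase. We can afford such progressions because $\beta_n\ge1/3$. If $q_1$ is not too small, the Burgess argument modulo $q_1$ tolerates the phase. Otherwise the phase itself produces cancellation.

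\section{Preliminaries}\label{sec_prelim}

\subsection{Counting points}
A constructible set has \emph{complexity at most $B$} if it is a Boolean combination of at most $B$ hypersurfaces of degree at most $B$, in an affine space of dimension at most $B$. We use standard consequences of elimination theory, which are uniform in the characteristic. Images, closures and loci defined by the dimension of a fibre have complexity bounded in terms of the data, and a finite set of bounded complexity has bounded cardinality.

We also use the Schwartz--Zippel bound. A nonzero polynomial of bounded degree over $\overline{\F}_p$ vanishes at a proportion $O(1/H_{\min}+1/p)$ of the integer points of a box.

\begin{lemma}\label{lem_count}
Let $d$ be square-free. For each $p\mid d$, let $X_p\subset\Abb^k_{\overline{\F}_p}$ be closed, of complexity at most $B$ and codimension at least $s$. A product of $k$ intervals, each of at most $T$ integers, contains at most
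\[ C^{\omega(d)+1}\,T^k\min(d,T)^{-s} \]
points that reduce into $X_p$ for every $p\mid d$. Here $C$ depends only on $B$ and $k$.
\end{lemma}

\begin{lemma}\label{lem_gcd}
Let $P$ be a nonzero polynomial with integer coefficients, and let $\eta>0$. There is $c>0$ such that, in any box whose sides are at least $q^\eta$, the proportion of points with $(P(\xbf),q)>q^\eta$ is $O_{P,\eta}(q^{-c})$.
\end{lemma}

\subsection{Centred polynomials}\label{sec_centred}
Let $\Mcal_e\cong\Abb^e$ be the space of monic polynomials of degree $e\ge1$. Call such a polynomial \emph{centred} if its coefficient of $X^{e-1}$ is zero. When $e$ is invertible, every monic polynomial of degree $e$ is uniquely of the form $g(X+c)$ with $g$ centred. A unit $\lambda$ acts on centred polynomials by the dilation
\[ (\lambda*g)(X)=\lambda^eg(X/\lambda). \]
If $h(\ybf,X)$ is a form of degree $e$ in $X$, with leading coefficient $b(\ybf)$, then wherever $e\,b(\ybf)$ is invertible we write
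\begin{equation}\label{centre}
 h(\ybf,X)=b(\ybf)\,g_{\ybf}(X+c(\ybf)),\qquad g_\ybf\text{ centred}.
\end{equation}
Homogeneity gives $g_{\lambda\ybf}=\lambda*g_\ybf$. Hence the closure of the image of $\ybf\mapsto g_\ybf$ is stable under dilations. This is our only use of homogeneity.

\subsection{Characters on progressions}
For $F\in\Z[\ybf,X]$ involving $X$ and $k\ge1$, write
\[ \phi_k=\partial_X^k\log F=A_k/F^k . \]
Then $A_k\in\Z[\ybf,X]$, and $A_k\ne0$ because $\phi_k$ has a pole at each root of $F$.

\begin{lemma}\label{lem_phase}
Let $\chi$ be a character modulo $Q$, and suppose that $Q\mid M^{k+1}$ with $k\ge1$. For integers $\ybf,x_0$, the sequence $u\mapsto\chi(F(\ybf,x_0+Mu))$ vanishes identically if $(F(\ybf,x_0),Q)>1$. Otherwise it equals $\ee(P(u))$ for a real polynomial
\[ P(u)=\alpha\binom uk+(\text{terms of lower degree}),\qquad \ee(\alpha)=\chi\big(1+M^k\phi_k(\ybf,x_0)\big). \]
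\end{lemma}

\section{The stratification of complete character sums}\label{sec_strat}

Let $\chi$ be a character modulo $Q$, and let $\Vcal$ be a set of monic polynomials over $\Z/Q\Z$. For $\tbf=(t_1,\dots,t_{2r})$ define
\begin{equation}\label{Sigma}
 \Sigma(\tbf)=\sum_{f\in\Vcal}\ \prod_{i=1}^r\chi(f(t_i))\,\overline{\chi}(f(t_{r+i})),\qquad \Ecal(T)=\sum_{\tbf\in[1,T]^{2r}}|\Sigma(\tbf)| .
\end{equation}
In this section $\Vcal=V(\Z/Q\Z)$, where $V\subset\Mcal_e$ is locally closed.

\subsection{Prime moduli}

\begin{prop}\label{prop_p}
Let $\chi$ have order $\Delta\ge2$ modulo $p$. Let $V\subset\Mcal_e$ be a locally closed subvariety over $\F_p$, of complexity at most $B$ and dimension at most $m$, where $m\ge1$. Suppose that no $f\in V(\overline{\F}_p)$ has a root of multiplicity divisible by $\Delta$. Let $s\ge1$ and $r\ge sm$. Then for $1\le j\le m$ there is a closed set $X_j\subset\Abb^{2r}$, of complexity $O(1)$ and codimension at least $js$, such that
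\[ \Sigma(\tbf)\ll p^{(m+j-1)/2}\qquad\text{for all }\tbf\in\F_p^{2r}\setminus X_j . \]
The implied constants depend only on $B$ and $r$.
\end{prop}

For a finite extension $k/\F_p$, let $\Sigma_k(\tbf)$ be the corresponding sum over $V(k)$, formed with $\chi_k=\chi\circ N_{k/\F_p}$. Let $\mathcal L$ be the tensor product of Kummer sheaves on $V\times\Abb^{2r}$, extended by zero, whose trace function is the summand in \eqref{Sigma}. Let $\pi$ be the projection to $\Abb^{2r}$. By the trace formula, $\Sigma_k$ is the trace function of $R\pi_!\mathcal L$. We quote the following.

\begin{thmA}[\cite{Del80,SFFK23}]
The sheaves $R^i\pi_!\mathcal L$ are mixed, with integer weights. The space $\Abb^{2r}$ is a disjoint union of $O(1)$ smooth connected locally closed $\F_p$-subvarieties of complexity $O(1)$, on each of which these sheaves are lisse, of total rank $O(1)$. The constants depend only on $B$ and $r$.
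\end{thmA}

The first assertion is \cite[3.3.1]{Del80}. For the second, a Kummer sheaf on the line has bounded complexity in the sense of \cite{SFFK23}, whatever the order of $\chi$. By \cite[Theorem 6.8]{SFFK23} the same holds for $R\pi_!\mathcal L$ and its restrictions to subvarieties of bounded complexity. This bounds the stalks. The strata are obtained by repeatedly removing the largest smooth open set on which the sheaves are lisse, and \cite[Theorem 6.23]{SFFK23} bounds the degree of what remains.

\begin{proof}[Proof of Proposition \ref{prop_p}]
\emph{Step 1: a moment bound.} In Steps 1 and 2, constants in estimates over $k$ may depend on everything except $k$. Expanding and summing over $\tbf$ first, we obtain
\begin{equation}\label{swap}
 \sum_{\tbf\in k^{2r}}|\Sigma_k(\tbf)|^{2s}=\sum_{f_1,\dots,f_{2s}\in V(k)}\Big|\sum_{t\in k}\prod_{j=1}^s\chi_k(f_j(t))\,\overline{\chi}_k(f_{s+j}(t))\Big|^{2r}.
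\end{equation}
Suppose that some $f_j$ has a root shared with no other $f_{j'}$. Its multiplicity is not divisible by $\Delta$, so the inner sum is $O(|k|^{1/2})$ by Weil's bound \cite[Theorem 11.23]{IK04}.

The remaining tuples form a constructible set, and we claim that its dimension is at most $sm$. Take a point $(f_1,\dots,f_{2s})$ of this set over any algebraically closed field containing $\F_p$. Among the roots of the $f_j$, choose a transcendence basis $\Bcal$ of the field that they generate. Each $f_j$ has at most $m$ roots in $\Bcal$, since $\dim V\le m$. Each element of $\Bcal$ is a root of at least two of the $f_j$. Thus $2|\Bcal|\le 2sm$, which proves the claim. As $r\ge sm$, we conclude that
\begin{equation}\label{moment}
 \sum_{\tbf\in k^{2r}}|\Sigma_k(\tbf)|^{2s}\ll|k|^{2sm+r}+|k|^{sm+2r}\ll|k|^{2r+sm}.
\end{equation}

\emph{Step 2: the weight on a stratum.} Let $Y$ be a stratum from Theorem A that has an $\F_p$-point. Then $Y$ is geometrically irreducible. In the Grothendieck group of lisse sheaves on $Y$, write
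\[ \sum_i(-1)^i[R^i\pi_!\mathcal L]=\sum_\rho n_\rho[\rho], \]
with distinct irreducible sheaves $\rho$ and nonzero integers $n_\rho$. Each $\rho$ is pure of integer weight. If the sum is empty, then $\Sigma$ vanishes on $Y(\F_p)$. Otherwise let $\varpi=\varpi(Y)$ be the largest weight that occurs. Then $|\Sigma(\tbf)|\le C(B,r)p^{\varpi/2}$ on $Y(\F_p)$.

For $|k|=p^\nu$, the trace formula and Deligne's bound give
\[ \sum_{\tbf\in Y(k)}|\Sigma_k(\tbf)|^2=|k|^{\dim Y+\varpi}\big(a_\nu+O(|k|^{-1/2})\big),\qquad a_\nu=\sum_{\rho,\rho'}n_\rho n_{\rho'}\operatorname{tr}\big(\mathrm{Fr}^\nu\mid(\rho\otimes\rho'^\vee)_{\pi_1^{\rm geom}(Y)}\big), \]
where $\rho,\rho'$ run over the constituents of weight $\varpi$. The Frobenius eigenvalues here have modulus $1$. The representation $\rho\otimes\rho'^\vee$ is semisimple, so by Schur's lemma the eigenvalue $1$ occurs once if $\rho=\rho'$ and not at all otherwise. Hence the Ces\`aro mean of $a_\nu$ is $\sum n_\rho^2\ge1$. By H\"older's inequality, the left side of \eqref{moment} is therefore $\gg|k|^{\dim Y+s\varpi}$ for infinitely many $k$. It follows that
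\[ 2r-\dim Y\ge s(\varpi(Y)-m). \]

\emph{Step 3.} Let $X_j$ be the union of the closures of those strata $Y$ in Step 2 with $\varpi(Y)\ge m+j$. It has codimension at least $js$. Any $\F_p$-point outside $X_j$ either has $\Sigma(\tbf)=0$ or lies on a stratum with $\varpi(Y)\le m+j-1$.
\end{proof}

\subsection{Squares of primes}

\begin{prop}\label{prop_p2}
Let $V\subset\Mcal_e$ be a locally closed subscheme, smooth of relative dimension $m\ge1$ over $\Z$, on which the discriminant is invertible. Let $s\ge1$ and $r\ge sm$. For each prime $p$ there is a closed set $X_p\subset\Abb^{2r}_{\overline{\F}_p}$, of complexity $O(1)$ and codimension at least $s$, such that
\[ \Sigma(\tbf)\ll p^m \]
for every primitive $\chi$ modulo $p^2$ and every $\tbf\in\Z^{2r}$ whose reduction is not in $X_p$. The constants depend only on $V$ and $r$.
\end{prop}

\begin{proof}
Put $\epsilon_i=1$ for $i\le r$ and $\epsilon_i=-1$ for $i>r$. Tangent vectors to $V$ are polynomials $\dot f$ of degree less than $e$. The points of $V(\Z/p^2\Z)$ with the same reduction as $f$ are the polynomials $f+p\dot f$, with $\dot f$ in the $m$-dimensional tangent space $T_fV$ over $\F_p$. The map $z\mapsto\chi(1+pz)$ is a nontrivial additive character of $\F_p$. Summing over $\dot f$ gives $|\Sigma(\tbf)|\le p^m|Z_\tbf(\F_p)|$, where
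\[ Z_\tbf=\Big\{f\in V:\ \prod_if(t_i)\ne0,\quad \sum_i\epsilon_i\frac{\dot f(t_i)}{f(t_i)}=0\ \text{ for all }\dot f\in T_fV\Big\}. \]
If $Z_\tbf$ is finite, it has $O(1)$ points. The set $X$ of $\tbf$ for which it is infinite is constructible over $\Z$. It suffices to show that $X$ has codimension at least $s$ in characteristic zero. The same then holds for all but finitely many $p$, and for the remaining primes we take $X_p$ empty and enlarge the constant.

Consider the variety of tuples $(f_1,\dots,f_s,\tbf)$ with every $f_j\in Z_\tbf$. Its dimension is at least $\dim X+s$. So we must show that each of its points, over an algebraically closed field of characteristic zero, has transcendence degree at most $2r$.

Let $k$ be the field generated over $\Q$ by the roots of the $f_j$. Choose a transcendence basis $\Bcal$ of $k$ among these roots, and put $l=|\Bcal|\le sm\le r$. For $\beta\in\Bcal$, let $\partial_\beta$ be the derivation of $k$ that is $1$ on $\beta$ and $0$ on the rest of $\Bcal$. Choose $j$ with $f_j(\beta)=0$, and put
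\[ \psi_\beta(X)=\frac{(\partial_\beta f_j)(X)}{f_j(X)}=-\sum_{f_j(\alpha)=0}\frac{\partial_\beta\alpha}{X-\alpha}. \]
This function has a pole at $\beta$ and at no other element of $\Bcal$. So the $l$ derivatives $\psi_\beta'$ are linearly independent. Since $\partial_\beta f_j\in T_{f_j}V$, the point $\tbf$ satisfies the $l$ equations $\sum_i\epsilon_i\psi_\beta(t_i)=0$, which are defined over $k$.

If the matrix $(\psi'_\beta(t_i))_{\beta,i}$ has rank $l$, then $\tbf$ has transcendence degree at most $2r-l$ over $k$. Otherwise fewer than $l$ of its columns span all the others. There is then a nontrivial linear combination of the $\psi_\beta'$ that vanishes at every $t_i$, with coefficients in the field generated over $k$ by fewer than $l$ of the $t_i$. In this case $\tbf$ has transcendence degree at most $l-1\le 2r-l$ over $k$. Either way the total transcendence degree is at most $2r$.
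\end{proof}

\subsection{Averages over short shifts}

\begin{cor}\label{cor_E}
\textup{(i)} In the setting of Proposition \ref{prop_p}, if $p^{1/(2s)}\le T\le p$, then $\Ecal(T)\ll_{B,r}p^{m/2}T^{2r}$.

\textup{(ii)} Let $V,s,r$ be as in Proposition \ref{prop_p2}, with $s\ge m$. Let $\chi$ be primitive modulo a cube-free $Q$, and let $T^s\ge Q^m$. Then $\Ecal(T)\ll Q^{m/2+\ep}T^{2r}$ and $|\Vcal|\ll Q^{m+\ep}$, with constants depending only on $V,r,\ep$.
\end{cor}

\begin{proof}
(i) We always have $\Sigma(\tbf)\ll p^m$. By Lemma \ref{lem_count}, the set $X_j$ contains $O(T^{2r-js})$ points of $[1,T]^{2r}$. Classifying $\tbf$ by the largest $j$ with $\tbf\in X_j$ gives
\[ \Ecal(T)\ll T^{2r}p^{m/2}\sum_{j=0}^m(p^{1/2}T^{-s})^j\ll T^{2r}p^{m/2}. \]

(ii) Both $\Sigma(\tbf)$ and $|\Vcal|$ factor over the prime powers $p^a\,\|\,Q$, and each local factor is $O(p^{am})$. Take $X_p$ from Proposition \ref{prop_p2} if $a=2$, and take the set $X_1$ of Proposition \ref{prop_p} if $a=1$. Outside $X_p$ the local factor of $\Sigma(\tbf)$ is $O(p^{am/2})$. Thus $\Sigma(\tbf)\ll Q^{m/2+\ep}d^m$, where $d$ is the product of the primes $p\mid Q$ with $\tbf\in X_p$. By Lemma \ref{lem_count},
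\[ \Ecal(T)\ll Q^{m/2+2\ep}\,T^{2r}\sum_{d\mid Q}d^m\min(d,T)^{-s}. \]
Every term of the last sum is at most $1$.
\end{proof}

\section{Initiation of the Burgess argument}\label{sec_amp}

Let $\chi$ be a character modulo $Q$, and let $(e,Q)=1$. Let $\Wcal$ be a set of centred polynomials of degree $e$ over $\Z/Q\Z$ that is stable under dilations, and put
\[ \Vcal=\{g(X+c):g\in\Wcal,\ c\in\Z/Q\Z\}. \]
Let $T,U$ be integers with $5\le T\le U\le Q^{1/2}$. Put $A=U/T$, let $\Acal$ be the set of integers in $[1,A]$ that are coprime to $Q$, and put $\varrho=A/|\Acal|$. For $k\ge0$ define
\[ \Psi_k(f)=\sup_{J,P}\Big|\sum_{t\in J}\chi(f(t))\ee(P(t))\Big|, \]
where $J$ runs over subintervals of $[1,T]$ and $P$ over real polynomials of degree at most $k$.

\begin{lemma}\label{lem_amp}
For each $\iota$ in a finite set $\Ical$, let $g_\iota\in\Wcal$ and $c_\iota\in\Z/Q\Z$, let $I_\iota\subset[1,U]$ be an interval, and let $P_\iota$ be a real polynomial of degree at most $k$. Suppose that no polynomial occurs more than $\Phi$ times among the $g_\iota$. Then for every $r\ge1$,
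\[ \sum_{\iota\in\Ical}\Big|\sum_{u\in I_\iota}\chi(g_\iota(u+c_\iota))\ee(P_\iota(u))\Big|\ll(|\Ical|U)^{1-\frac1{2r}}\Big(\frac{\Phi\varrho^2T\log U}{U}\cdot\frac1{T^{2r}}\sum_{f\in\Vcal}\Psi_k(f)^{2r}\Big)^{\frac1{2r}}. \]
\end{lemma}

\begin{proof}
Substitute $u=v+at$, so that $|v|<U$, and average over $a\in\Acal$ and $t\in[1,T]$. For fixed $\iota,v,a$, the condition $v+at\in I_\iota$ restricts $t$ to an interval. Moreover
\[ g_\iota(v+at+c_\iota)=a^e\,(a^{-1}*g_\i)\big(t+a^{-1}(v+c_\iota)\big)\Big|_{g_\i=g_\iota}. \]
Let $\nu(f)$ be the number of triples $(\iota,v,a)$ with $(a^{-1}*g_\iota)(X+a^{-1}(v+c_\iota))=f(X)$. By H\"older's inequality, the sum to be estimated is at most
\begin{equation}\label{holder}
 \frac1{|\Acal|T}\sum_{f\in\Vcal}\nu(f)\Psi_k(f)\le\frac1{|\Acal|T}\Big(\sum_f\nu(f)\Big)^{1-\frac1r}\Big(\sum_f\nu(f)^2\Big)^{\frac1{2r}}\Big(\sum_f\Psi_k(f)^{2r}\Big)^{\frac1{2r}}.
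\end{equation}
Clearly $\sum\nu(f)\le2|\Ical|U|\Acal|$. By the uniqueness of centring, $\sum\nu(f)^2$ counts pairs of triples with
\[ g_{\iota'}=(a'/a)*g_\iota,\qquad a(v'+c_{\iota'})\equiv a'(v+c_\iota)\pmod Q. \]
Given $\iota,a,a'$, the first equation leaves at most $\Phi$ choices for $\iota'$. Any two solutions $(v,v')$ of the second then differ by a pair $(z,z')$ with $|z|,|z'|<2U$ and $az'\equiv a'z\pmod Q$. Since $4AU<Q$, this forces $az'=a'z$. There are $O(U(a,a')/\max(a,a'))$ such pairs. Hence
\[ \sum_f\nu(f)^2\ll|\Ical|\Phi U\sum_{a\le a'\le A}\frac{(a,a')}{a'}\ll|\Ical|\Phi UA\log U. \]
Insert these bounds in \eqref{holder}, and note that $A/|\Acal|^2=\varrho^2T/U$.
\end{proof}

\begin{lemma}\label{lem_max}
With $\Ecal(T)$ as in \eqref{Sigma},
\[ \sum_{f\in\Vcal}\Psi_0(f)^{2r}\ll_r(\log T)^{2r}\Ecal(T),\qquad \sum_{f\in\Vcal}\Psi_k(f)^{2r}\ll_{k,r}T^{(k+2)^2}\Ecal(T)+|\Vcal| . \]
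\end{lemma}

\begin{proof}
For any coefficients $|\gamma_t|\le1$, expanding the power shows that
\begin{equation}\label{coeffs}
 \sum_{f\in\Vcal}\Big|\sum_{t=1}^T\gamma_t\chi(f(t))\Big|^{2r}\le\Ecal(T).
\end{equation}
Fourier expansion of the indicator function of $J$ gives
\[ \Psi_0(f)\le\int_0^1\min(T,\|\theta\|^{-1})\Big|\sum_{t=1}^T\ee(\theta t)\chi(f(t))\Big|\,d\theta, \]
and the first bound follows from Minkowski's inequality and \eqref{coeffs}.

For the second, drop the constant term of $P$, and for $1\le j\le k$ round its coefficient of $t^j$ to a multiple of $T^{-j-1}$ modulo $1$. This changes the sum over $J$ by $O_k(1)$. At most $T^{(k+2)^2}$ pairs $(J,P)$ remain, and we apply \eqref{coeffs} to each.
\end{proof}

\section{Conclusion of the Burgess argument for prime moduli}\label{sec_prime}

\subsection{Proof of Theorem \ref{thm_prime}}
All constants in this proof depend only on $n,D,r$. We may assume that $q>D$ and that $T=\lceil q^{1/(2\Theta)}\rceil$ is at least $5$. We may also assume that $T\le H_n$. Otherwise $\|\Hbf\|H_n\le q^{n/2+1/(2\Theta)}$, and the theorem is trivial. Since $\|\Hbf\|H_n\le H_{\min}q^{n/2}$, we have
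\[ \|\Hbf\|/H_{\min}\le\|\Hbf\|^{1-\frac1{2r}}H_n^{-\frac1{2r}}q^{\frac n{4r}}. \]
Thus the points on any hypersurface of bounded degree make an acceptable contribution.

Write $F\equiv G^\Delta h\pmod q$, where $G,h$ are forms and every irreducible factor of $h$ has multiplicity less than $\Delta$. Then $\chi(F)=\chi(h)$ away from the zeros of $G$, so we may replace $F$ by $h$. By Condition \ref{cond}, $h$ has degree $e\ge1$ in $x_n$. Define $g_\ybf$ by \eqref{centre}.

Let $W$ be the closure of the image of $\ybf\mapsto g_\ybf$, with the polynomials having a root of multiplicity at least $\Delta$ removed. Nothing is removed if $\Delta>D$, so the complexity of $W$ is bounded independently of $\Delta$. The irreducible factors of $h$ that involve $x_n$ are pairwise coprime and separable over $\F_q(\ybf)$, by Gauss's lemma and because $q>D$. Hence $g_\ybf\in W$ for generic $\ybf$. The variety $W$ is stable under dilations and has dimension $w\le n-1$.

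Call $\ybf$ \emph{good} if $b(\ybf)\ne0$, if $g_\ybf\in W$, and if the fibre of our map over $g_\ybf$ has dimension $n-1-w$. The other points $\ybf$ lie on a hypersurface of bounded degree, and we discard them. Let $\Ical$ be the set of good $\ybf$ in the box. By Lemma \ref{lem_count}, any one polynomial equals $g_\ybf$ for at most
\[ \Phi\ll H_n^{n-1-w}\le q^{(n-1-w)/2} \]
points $\ybf\in\Ical$.

The variety $V=\{g(X+c):g\in W,\ c\in\Abb^1\}$ has dimension $m=w+1\le n$. It satisfies the hypotheses of Proposition \ref{prop_p} with $s=\Theta$. Corollary \ref{cor_E}(i) and Lemma \ref{lem_max} give
\[ T^{-2r}\sum_{f\in V(\F_q)}\Psi_0(f)^{2r}\ll q^{(w+1)/2}(\log q)^{2r}. \]
Now apply Lemma \ref{lem_amp} with $Q=q$, $U=H_n$, $k=0$ and $c_\ybf=N_n+c(\ybf)$. Here $\varrho\le2$ and $|\Ical|U\le\|\Hbf\|$. The good $\ybf$ contribute
\[ \ll\|\Hbf\|^{1-\frac1{2r}}\Big(\frac{q^{(n-1-w)/2}\,q^{(w+1)/2}\,T\log q}{H_n}\Big)^{\frac1{2r}}\log q\ll\|\Hbf\|^{1-\frac1{2r}}H_n^{-\frac1{2r}}q^{\frac n{4r}+\frac1{4r\Theta}}(\log q)^2, \]
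as required. \qed

\subsection{Proof of Corollary \ref{cor}}
Take $\Theta=\lceil1/\kappa\rceil$ and $r=n\Theta$. The exponent of $q$ saved in Theorem \ref{thm_prime} is at least
\[ \frac\kappa{2r}-\frac1{4r\Theta}=\frac{2\kappa\Theta-1}{4n\Theta^2}\ge\frac{\kappa}{4n\Theta}\ge\frac{\kappa^2}{4n(1+\kappa)}. \]
This proves the corollary. \qed

\section{Arbitrary moduli}\label{sec_all}

We deduce Theorem \ref{thm_all} from the following statement. Throughout this section, constants may depend on $F$, $K$ and $\kappa$.

\begin{prop}\label{prop_all}
Let $F$ be as in Theorem \ref{thm_all}, let $K\ge2$ be an integer, and let $0<\kappa\le1/2$. Let $\chi$ be primitive modulo $q=q_1q_2$, and let $L$ satisfy $L\mid q_2\mid L^K$. Suppose that $H_{\min}\ge q^\kappa$ and that one of the following holds:
\begin{gather}
 \min(H_n/L,q_1^{1/2})^2\prod_{i<n}\min(H_i,q_1^{1/2})\ge q_1^{n/2}q^\kappa;\label{caseI}\\
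 q_1L\le q^{1/2}\quad\text{and}\quad H_n\ge q_1Lq^\kappa.\label{caseII}
\end{gather}
Then $S^*(F;\Nbf,\Hbf)\ll\|\Hbf\|q^{-\delta}$ for some $\delta=\delta(F,K,\kappa)>0$.
\end{prop}

\subsection{Cancellation from the cube-free part}
Assume \eqref{caseI}. Let $e$ be the degree of $F$ in $x_n$, and define $g_\ybf$ by \eqref{centre} with $h=F$. Take the closure over $\Z[1/e]$ of the image of $\ybf\mapsto g_\ybf$, with its reduced structure. Let $W$ be the open subscheme on which it is smooth over $\Z$ and the discriminant is invertible. Since $F$ is square-free, $W$ is nonempty. It is stable under dilations and has relative dimension $w\le n-1$. The scheme $V=\{g(X+c)\}\cong W\times\Abb^1$ satisfies the hypotheses of Proposition \ref{prop_p2} with $m=w+1$.

By extending a transcendence basis of the function field of $W$, choose $J\subset\{1,\dots,n-1\}$ with $|J|=w$ such that the map
\[ \ybf\mapsto\big(g_\ybf,(y_i)_{i\notin J}\big)\in W\times\Abb^{n-1-w} \]
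is dominant and generically finite over $\Q$. There is then a nonzero $\Dcal\in\Z[\ybf]$, divisible by $e\,b(\ybf)$, such that this map is defined and \'etale on $\operatorname{Spec}\Z[\ybf,1/\Dcal]$. Consequently, for any $Q$, each point modulo $Q$ has at most $C^{\omega(Q)}$ preimages $\ybf$ modulo $Q$ with $(\Dcal(\ybf),Q)=1$.

By Lemma \ref{lem_gcd} we may discard the $\ybf$ with $(\Dcal(\ybf),q)>q^{\kappa/20}$. Sort the others according to the product $d$ of the prime powers $p^a\,\|\,q_1$ with $p\mid\Dcal(\ybf)$. Then $d\le q^{\kappa/10}$, and there are $O(q^\ep)$ values of $d$. Fix one of them, and put
\[ Q=q_1/d,\qquad M=dL,\qquad U=\lfloor\min(H_n/M,Q^{1/2})\rfloor . \]
Note that $(M,Q)=1$. Write $U_0=\min(H_n/L,q_1^{1/2})$. By \eqref{caseI} we have $q_1\ge U_0^2\ge q_1^{1/2}q^\kappa$. It follows that $Q\ge q_1^{1/2}$ and $U\gg U_0/d\ge q^{2\kappa/5}$. In \eqref{caseI}, bound each factor with $i\notin J$ by $q_1^{1/2}$. This gives
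\begin{equation}\label{enough}
 U^2\prod_{i\in J}\min(H_i,Q)\gg d^{-2}q_1^{m/2}q^{\kappa}\ge Q^{m/2}q^{4\kappa/5}.
\end{equation}

Split the range of $x$ into $O(H_n/U)$ progressions $\{x_0+Mu:u\in I\}$ with $I\subset[1,U]$. Fix one progression, and fix the coordinates $y_i$ with $i\notin J$. Let $\Ical$ be the set of $\ybf$ under consideration that have these coordinates and the given $d$, so that $|\Ical|\le\prod_{i\in J}H_i$.

Factor $\chi=\chi_Q\chi_d\chi_{q_2}$. On the progression, $\chi_d(F)$ is constant. By Lemma \ref{lem_phase}, $\chi_{q_2}(F)$ is either zero or of the form $\ee(P_\ybf(u))$ with $\deg P_\ybf\le K-1$. Up to a factor independent of $u$, $\chi_Q(F)$ equals $\chi_Q((M^{-1}*g_\ybf)(u+c_\ybf))$, where $c_\ybf=M^{-1}(x_0+c(\ybf))$. So Lemma \ref{lem_amp} applies, with $\Wcal=W(\Z/Q\Z)$ and
\[ \Phi\ll q^\ep\prod_{i\in J}(1+H_i/Q)\ll q^\ep\prod_{i\in J}\frac{H_i}{\min(H_i,Q)} . \]
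Choose
\[ \tau=\frac{\kappa}{10(K+2)^2},\qquad T=\lceil q^\tau\rceil,\qquad s=\lceil n/\tau\rceil,\qquad r=ns . \]
Then $A=U/T\ge q^{\kappa/4}$. Since $|\Acal|=A\varphi(Q)/Q+O(2^{\omega(Q)})$, we have $\varrho\ll q^\ep$. The character $\chi_Q$ is primitive, $s\ge m$ and $T^s\ge Q^m$. Hence Corollary \ref{cor_E}(ii) and Lemma \ref{lem_max} give
\[ T^{-2r}\sum_{f\in\Vcal}\Psi_{K-1}(f)^{2r}\ll q^\ep\,T^{(K+1)^2}Q^{m/2}. \]
By Lemma \ref{lem_amp} and \eqref{enough}, the contribution of $\Ical$ and the chosen progression is
\[ \ll U\prod_{i\in J}H_i\cdot\bigg(\frac{q^{5\ep}\,T^{(K+2)^2}Q^{m/2}}{U^2\prod_{i\in J}\min(H_i,Q)}\bigg)^{\frac1{2r}}\ll q^{-\kappa/(4r)}\,U\prod_{i\in J}H_i \]
for small $\ep$. Summing over the progressions, the fixed coordinates and $d$ gives $O(\|\Hbf\|q^{-\kappa/(5r)})$. This proves the proposition under \eqref{caseI}.

\subsection{Cancellation from the cube-full part}
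Assume \eqref{caseII}. We first choose a common difference on which $\chi(F)$ has a leading coefficient with large denominator. Put $M_0=q_1L$, and for $1\le j\le K$ put
\[ R_j=q/(q,M_0^j),\qquad \eta_j=(2K)^{-j}\kappa . \]
Then $R_1\ge q^{1/2}\ge q^{\eta_1}$ and $R_K=1$. Let $k<K$ be the largest index with $R_k\ge q^{\eta_k}$, and set
\[ M=M_0R_{k+1},\qquad R=q/(q,M^k). \]
Since $R_{k+1}<q^{\eta_{k+1}}$, we have
\[ q\mid M^{k+1},\qquad R\mid M,\qquad R\ge R_k/R_{k+1}^k\ge q^{\eta_k/2},\qquad H_n/M\ge q^{\kappa/2}. \]
As $q\mid M^{2k}$, the map $z\mapsto\chi(1+M^kz)$ is an additive character modulo $R$. Its order is exactly $R$. Otherwise $\chi$ would be trivial on $1+(q/p)\Z$ for some $p\mid R$, contrary to primitivity. So it equals $\ee(\gamma z/R)$ with $(\gamma,R)=1$.

Let $U=\lfloor q^{\kappa/4}\rfloor$. Cut the range of $x$ into blocks of length $MU$, discarding a remainder of length at most $H_nq^{-\kappa/4}$. Each block consists of the progressions $\{x_0+Mu:1\le u\le U\}$, where $x_0$ runs over a complete set of residues modulo $M$. By Lemma \ref{lem_phase}, on each progression $\chi(F)$ either vanishes or equals $\ee(P(u))$, where
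\[ P(u)=\alpha\binom uk+\cdots,\qquad \alpha\equiv\gamma\,\phi_k(\ybf,x_0)/R\pmod1 \]
and $\phi_k$ is evaluated modulo $R$.

Let $\eta>0$ be small. By Lemma \ref{lem_gcd}, and since $R\mid M$, we may discard all progressions with $(A_{k+1}(\ybf,x_0),R)>q^\eta$. We may also discard those with $|\sum_{u\le U}\ee(P(u))|\le Uq^{-\eta}$. For each remaining progression, Weyl's inequality in the form \cite[Proposition 4.3]{GT12} gives an integer $l$ with
\[ 1\le l\ll q^{C\eta},\qquad \|l\alpha\|\ll q^{C\eta}/U, \]
where $C$ depends only on $k$. This confines $\phi_k(\ybf,x_0)$ to $O(q^{2C\eta}(1+R/U))$ residues $z$ modulo $R$.

Fix $\ybf$, $z$ and a divisor $g\le q^\eta$ of $R$. We claim that there are $O(q^\ep g^2)$ residues $x_0$ modulo $R$ with
\[ (F(\ybf,x_0),R)=1,\qquad \phi_k(\ybf,x_0)\equiv z\pmod R,\qquad (A_{k+1}(\ybf,x_0),R)=g . \]
Let $p^a\,\|\,R$ and $p^\sigma\,\|\,g$. If $a\le2\sigma$, there are at most $p^{2\sigma}$ residues modulo $p^a$ in all. If $a>2\sigma$, consider the polynomial $G(X)=A_k(\ybf,X)-zF(\ybf,X)^k$. We have $G(x_0)\equiv0$ and $G'(x_0)\equiv (F^k\phi_{k+1})(\ybf,x_0)$ modulo $p^a$, so $p^\sigma\,\|\,G'(x_0)$. By Hensel's lemma, $x_0$ is congruent modulo $p^{a-\sigma}$ to one of the at most $kD$ roots of $G$ in $\Z_p$. This leaves at most $kDp^\sigma$ residues modulo $p^a$. The claim follows from the Chinese remainder theorem.

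Summing over $g$ and $z$, we find that in each block the remaining progressions form a proportion
\[ \ll q^{(2C+3)\eta}(1/R+1/U) \]
of all progressions. Both $R$ and $U$ exceed a fixed power of $q$, so this is $O(q^{-\eta})$ when $\eta$ is small enough. This completes the proof of Proposition \ref{prop_all}. \qed

\subsection{Proof of Theorem \ref{thm_all}}
Take $K=\max(5,\lceil2/\kappa\rceil)$ and
\[ L=\prod_{p^a\,\|\,q_2}p^{\lceil a/K\rceil}. \]
Then $L\mid q_2\mid L^K$ and $L\le q_*q^{\kappa/2}$. Also $L\le q_2^{1/3}$, because $\lceil a/5\rceil\le a/3$ for $a\ge3$. We check the hypotheses of Proposition \ref{prop_all} with $\kappa/36$ in place of $\kappa$.

(a) Write $H_i=q^{1/2-\delta_i}$ and $q_1=q^\theta$. The hypotheses say that
\[ 0\le\delta_n\le\delta_i,\qquad \delta_1+\dots+\delta_{n-1}+2\delta_n\le\tfrac12-\kappa . \]
Hence $H_{\min}\ge q^\kappa$ and, as $n\ge2$, $\delta_n\le\frac16-\frac\kappa3$. If $\theta\le\kappa/6$, then $q_1L\le q^{1/3+\kappa/9}$ while $H_n\ge q^{1/3+\kappa/3}$, so \eqref{caseII} holds.

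Suppose that $\theta>\kappa/6$. Put
\[ \delta_i'=\max\Big(0,\delta_i-\frac{1-\theta}2\Big)\quad(i<n),\qquad \delta_n'=\max\Big(0,\delta_n-\frac{1-\theta}6\Big). \]
The left side of \eqref{caseI} is at least $q_1^{n/2}q^\sigma$, where $\sigma=\theta/2-\sum_{i<n}\delta_i'-2\delta_n'$. If $\delta_i'>0$ for some $i<n$, then
\[ \sum_{i<n}\delta_i'+2\delta_n'\le\frac12-\kappa-\frac{1-\theta}2, \]
so $\sigma\ge\kappa$. Otherwise $\delta_n'\le\theta/6$ gives $\sigma\ge\theta/6>\kappa/36$. Thus \eqref{caseI} holds.

(b) Here $H_{\min}\ge q_1^{\beta_n}Lq^{\kappa/2}$. If $q_1\le q^{\kappa/4}$, then $q_1L\le q^{1/2}$ and $H_n\ge q_1Lq^{\kappa/4}$, so \eqref{caseII} holds. Otherwise, since $(n+1)\beta_n=n/2$, the left side of \eqref{caseI} is at least
\[ \min\big(q_1^{\beta_n}q^{\kappa/2},q_1^{1/2}\big)^{n+1}\ge q_1^{n/2}q^{\kappa/8}. \]
This proves the theorem. \qed

\section{Proof of technical lemmas}\label{sec_tech}

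\begin{proof}[Proof of Lemma \ref{lem_count}]
We first show that $X_p$ is a union of $O(1)$ pieces with the following property. For each piece there is a set $I$ of at least $s$ indices such that, for $i\in I$, the coordinate $t_i$ takes $O(1)$ values on the piece once $t_1,\dots,t_{i-1}$ are given. This follows by induction on $k$. The points of $X_p$ whose whole line in the direction $t_k$ lies in $X_p$ project into a closed set of codimension at least $s$ in $\Abb^{k-1}$. The other points project into a closed set of codimension at least $s-1$, with fibres of size $O(1)$.

Choose a piece for each $p\mid d$, with index set $I_p$, and let $d_i$ be the product of the primes with $i\in I_p$. Choosing $t_1,\dots,t_k$ in turn, we find at most
\[ \prod_{i=1}^k2C_1^{\omega(d)}\frac{T}{\min(d_i,T)} \]
points that reduce into all the chosen pieces. We may assume $d>1$ and write $d_i=d^{u_i}$, where $0\le u_i\le1$ and $\sum u_i\ge s$. Then $\min(d_i,T)\ge\min(d,T)^{u_i}$, and the lemma follows on summing over the choices of pieces.
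\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gcd}]
We may assume that $P$ has degree $l\ge1$. If $(P(\xbf),q)>q^\eta$, then $P(\xbf)$ is divisible either by a prime $p\mid q$ with $p>q^{\eta/2}$, or by some $d\mid q$ with $q^{\eta/2}<d\le q^\eta$. For each such $p$, the proportion of points is $O(q^{-\eta/2})$ by the Schwartz--Zippel bound.

For each such $d$, the proportion is at most a constant times the density of the zeros of $P$ modulo $d$. After a unimodular change of variables, $P$ has a nonzero constant as its coefficient of $x_1^l$. By Konyagin's theorem \cite{Kon79}, a polynomial of degree $l$ in one variable whose content is coprime to $d$ has $O_l(d^{1-1/l})$ roots modulo $d$. Our polynomials in $x_1$ have bounded content, so the density is $O_P(d^{-1/l})$. Summing over $p$ and $d$ gives the lemma with $c=\eta/(3l)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_phase}]
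Every prime dividing $Q$ divides $M$, which gives the first assertion. For the second, consider the rational function
\[ \Pi(\ybf,X,Z)=\prod_{j=0}^kF(\ybf,X+jZ)^{(-1)^{k-j}\binom kj}. \]
As a power series in $Z$, its logarithm is $Z^k\phi_k(\ybf,X)+O(Z^{k+1})$. Hence $\Pi=1+Z^k\Lambda$, where $\Lambda$ is an integer polynomial divided by a product of factors $F(\ybf,X+jZ)$, and $\Lambda(\ybf,X,0)=\phi_k(\ybf,X)$. Since $Q\mid M^{k+1}$, it follows that
\[ \Pi(\ybf,x_0+Mu,M)\equiv1+M^k\phi_k(\ybf,x_0)\pmod Q \]
for every $u$. So the argument of $\chi(F(\ybf,x_0+Mu))$, viewed in $\mathbb R/\Z$, has constant $k$-th difference $\alpha$. Newton's interpolation formula now gives $P$.
\end{proof}

\end{document}
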